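\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{quest*}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\CAT}{{\rm CAT(0)}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Perforated square complexes \\ and subgroups of hyperbolic Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every cubulated hyperbolic group virtually embeds in a right-angled Coxeter group, and it is an open question whether the Coxeter group can be chosen hyperbolic. We show that this cannot be done with any control on its dimension. For every $k$, we construct a hyperbolic group that virtually embeds in a $2$--dimensional right-angled Coxeter group, but in no hyperbolic one of dimension less than $k$.

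The obstruction concerns all cubulations of all finite-index subgroups: there are always $k$ hyperplanes whose common stabiliser contains a non-abelian free group. The question with no bound on the dimension remains open.
\end{abstract}

\maketitle

\section{Introduction}

When a group $G$ is studied through an embedding into a larger group, one would like the larger group to share the good properties of $G$. For cubulated hyperbolic groups, the work of Haglund--Wise \cite{HW08} and Agol \cite{Agol} provides a very useful ambient group: a finite-index subgroup of $G$ embeds in a right-angled Coxeter group (RACG). However, this RACG is usually not hyperbolic.

The difference matters in applications. Hyperbolic RACGs are convex cocompact in pseudo-Riemannian hyperbolic spaces \cite{DGK}, and so they admit Anosov representations. Douba, Fl\'echelles, Weisman and Zhu needed a substantial new argument to obtain Anosov representations of all cubulated hyperbolic groups. They point out that they know no procedure replacing the ambient RACG with a hyperbolic Coxeter group, and no reason why such a procedure should not exist \cite[Section~1.2]{DFWZ}.

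There is no shortage of possible targets. A RACG is hyperbolic exactly when its defining graph has no induced $4$--cycles \cite{Moussong}, and such groups exist in arbitrarily large virtual cohomological dimension \cite{JS03,Osajda}. Here the \emph{dimension} of a RACG will mean that of its Davis complex, that is, the largest size of a clique in the defining graph.

\medskip
Our main result is that hyperbolicity of the ambient group has an unbounded cost, already for fundamental groups of special square complexes. We write $F_2$ for the free group of rank $2$, and Coxeter groups are always finitely generated.

\begin{thmintro}\label{thmintro:Coxeter}
For every $k\geq 1$, there is a compact special square complex whose fundamental group $H$ is hyperbolic and has the following properties.
\begin{enumerate}
\setlength\itemsep{.25em}
\item A finite-index subgroup of $H$ embeds in a $2$--dimensional RACG.
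\item Let $W$ be a hyperbolic Coxeter group or, more generally, a Coxeter group that does not contain $\Z\times F_2$. If a finite-index subgroup of $H$ embeds in $W$, then some finite subgroup of $W$ contains $k$ distinct reflections. In particular, if $W$ is right-angled, its dimension is at least $k$.
\end{enumerate}
\end{thmintro}

The embeddings in part~(2) are not required to be quasiconvex. Theorem~\ref{thmintro:Coxeter} rules out every procedure in which the dimension of the hyperbolic RACG is bounded in terms of that of the original RACG or cube complex. It falls short of answering the question of \cite{DFWZ} in full, as it leaves open whether $H$ virtually embeds in a hyperbolic Coxeter group with very large finite subgroups.

Lower bounds on the dimension of non-positively curved models of hyperbolic groups go back at least to Brady and Crisp \cite{BC07}. The closest earlier result that I know is due to Jankiewicz, who constructed $C'(1/6)$ groups of arbitrarily large cubical dimension \cite{Jankiewicz}; see also \cite{KO}. Theorem~\ref{thmintro:Coxeter} differs in two ways. It applies to all finite-index subgroups, and its groups have cubical dimension $2$, so that no bound valid for all cubulations could prove it.

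\medskip
The complexes that we use are locally very close to a product of two trees. We call a square complex \emph{$q$--perforated} if each of its vertex links is a complete bipartite graph $K_{q,q}$ with a matching removed, compatibly with a division of the edges into horizontal and vertical ones (Definition~\ref{defn:perforated}). These few missing squares can be enough to destroy all flats (Proposition~\ref{prop:examples}). Nevertheless, the product structure leaves a trace in every cubulation.

\begin{thmintro}\label{thmintro:cubical}
Let $X$ be a $q$--perforated complex with $q\geq 10^7k^3$, and let $G\leq\pi_1(X)$ have finite index. Suppose that $G$ acts on a $\CAT$ cube complex $Y$ so that every nontrivial element has unbounded orbits. Then there are $k$ distinct hyperplanes of $Y$ whose common stabiliser contains $F_2$.
\end{thmintro}

We do not assume that $Y$ is finite-dimensional or that the action is cocompact. For a geometric action of a hyperbolic group, hyperplane stabilisers are quasiconvex and hence have finite height \cite{GMRS}. This is the quantity on which the Dehn filling arguments of \cite{Agol,GM} run their induction. By Theorem~\ref{thmintro:cubical}, it cannot be bounded in terms of the dimension, even if we are free to pass to a finite-index subgroup and change the cubulation.

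Both theorems are deduced from a statement about commensurated subsets, Theorem~\ref{thm:main}. The idea is to move the walls of the given cubulation so that they cross as few edges of $\wt X$ as possible. In one of the two directions, say the vertical one, a random path of bounded length must then separate its endpoints by many more walls than cross a typical edge. Such a path can be slid along almost every horizontal edge, and sliding hardly changes its set of walls. Thus, $k$--tuples of walls can be carried along most edges of a tree of large valence, which forces free groups into their stabilisers.

This is a quantitative version of the mechanism by which cocycles split over products in Shalom's work \cite{Shalom}; see \cite{CFI} for superrigidity of actions on cube complexes. Minimising walls is in the spirit of Dunwoody's tracks \cite{Dunwoody}. Our smoothing estimate is modelled on Ledoux's proof of Buser's inequality \cite{Ledoux}, and the counting arguments are finite instances of mass transport \cite{BLPS}.

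\begin{corintro}\label{corintro:actions}
Let $G$ and $k$ be as in Theorem~\ref{thmintro:cubical}.
\begin{enumerate}
\setlength\itemsep{.25em}
\item Suppose that $G$ acts freely on a finite-dimensional $\CAT$ cube complex $Y$ in which no two disjoint hyperplanes are both crossed by two other disjoint hyperplanes. Then $\dim Y\geq k$.
\item Suppose that $G$ acts on simplicial trees $T_1,\dots,T_r$, freely on their product, and that distinct edges of each $T_i$ have trivially intersecting stabilisers. Then $r\geq k$.
\end{enumerate}
\end{corintro}

Perforated complexes seem to be a good test case for the unrestricted problem.

\begin{quest*}
Let $X$ be a $q$--perforated complex with $q$ large and $\pi_1(X)$ hyperbolic. Does $\pi_1(X)$ virtually embed in any hyperbolic Coxeter group?
\end{quest*}

\section{Preliminaries}

We refer to \cite{BH,HW08} for background on cube complexes and to \cite{Davis} for Coxeter groups.

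\subsection{Commensurated subsets}\label{subsec:commensurated}

Let a group $G$ act on a set $S$. A subset $A\subseteq S$ is \emph{commensurated} if $A\sd gA$ is finite for all $g\in G$; see \cite{Cornulier} for a survey. In this case, $G$ acts by isometries on the metric space
\[ \mc{A}:=\{B\subseteq S\mid A\sd B\text{ is finite}\},\qquad d(B,B'):=|B\sd B'|. \]
We say that $A$ is \emph{freely commensurated} if the action on $\mc{A}$ is free. If $g$ fixes some $B\in\mc{A}$, then $d(A,g^nA)\leq 2d(A,B)$ for all $n$. Hence $A$ is freely commensurated as soon as $\sup_n d(A,g^nA)=\infty$ for every $g\neq 1$.

\begin{ex}\label{ex:commensurated}
We will use two standard sources of commensurated subsets.
\begin{enumerate}
\setlength\itemsep{.25em}
\item Let $G$ act on a $\CAT$ cube complex. Let $S$ be the set of halfspaces and $A$ the set of halfspaces containing a vertex $y$. Then $|A\sd gA|$ is twice the combinatorial distance from $y$ to $gy$. If all nontrivial elements have unbounded orbits, $A$ is freely commensurated.
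\item Let $G$ be a torsion-free subgroup of a Coxeter group $W$. Let $S$ be the set of roots of $W$ and $A$ the set of positive roots. Then $|A\sd gA|$ is twice the word length of $g$, so $A$ is freely commensurated by $G$.
\end{enumerate}
\end{ex}

\subsection{Weighted forests}

The following observation is how we will produce free subgroups.

\begin{lem}\label{lem:forest}
Let $G$ act freely and without inversions on a locally finite forest $\mc{F}$, with finitely many orbits of vertices. Suppose that no stabiliser of a component of $\mc{F}$ contains $F_2$. Then every $G$--invariant function $w\geq 0$ on the vertices of $\mc{F}$ satisfies
\[ \sum_{[a,b]}\min\{w(a),w(b)\}\ \leq\ \sum_a w(a), \]
where the sums run over the $G$--orbits of unoriented edges and of vertices, respectively.
\end{lem}
\begin{proof}
The fundamental group of a component of the finite graph $\mc{F}/G$ is isomorphic to the stabiliser of a component of $\mc{F}$, so it has rank at most $1$. We can therefore orient $\mc{F}/G$ so that each vertex has at most one outgoing edge. Now bound the term of each edge by the weight of its initial vertex.
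\end{proof}

\section{Perforated complexes}

In Subsection~\ref{subsec:sliding}, we define perforated complexes and record the only feature of their geometry that we will need. In Subsection~\ref{subsec:examples}, we construct examples that are special and hyperbolic.

\subsection{Sliding vertical walks}\label{subsec:sliding}

Fix an integer $q\geq 4$.

\begin{defn}\label{defn:perforated}
A finite connected square complex $X$ is \emph{$q$--perforated} if its edges are divided into \emph{horizontal} and \emph{vertical} ones so that the following hold.
\begin{enumerate}
\setlength\itemsep{.25em}
\item There are $q$ horizontal and $q$ vertical edge germs at each vertex.
\item Each vertex link is obtained from the complete bipartite graph on these two sets of germs by removing some pairwise disjoint edges.
\end{enumerate}
\end{defn}

The definition is symmetric in the two directions. Links are simplicial and bipartite, so the universal cover $\wt X$ is $\CAT$ and $\pi_1(X)$ is torsion-free. A reduced path of horizontal edges in $\wt X$ is a geodesic. Thus the horizontal edges of $\wt X$ form a forest, and so do the vertical ones.

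A \emph{vertical walk} of length $t$ is a sequence $\s=(x_0,\dots,x_t)$ of vertices of $\wt X$ in which consecutive terms are either equal or joined by a vertical edge. Its \emph{weight} is
\[ p(\s):=2^{-t}q^{-\#\{i\,\mid\, x_i\neq x_{i+1}\}}. \]
This is the probability of $\s$ for the lazy random walk from $x_0$ on the vertical forest. Reversing a walk does not change its weight.

We say that $\s$ \emph{slides} to a vertical walk $\s'=(x_0',\dots,x_t')$ if each pair $x_i,x_i'$ spans a horizontal edge and, for each $i<t$, the edges $[x_i,x_i']$ and $[x_{i+1},x_{i+1}']$ are either equal or opposite sides of a square. This relation is symmetric and it implies $p(\s)=p(\s')$. The walk $\s'$ is determined by $\s$ and the edge $[x_0,x_0']$, and we also say that $\s$ slides \emph{along} this edge.

\begin{lem}\label{lem:sliding}
A vertical walk of length $t$ slides along at least $q-t$ of the $q$ horizontal edges at its initial vertex.
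\end{lem}
\begin{proof}
Each vertical edge lies in at least $q-1$ squares. These define an injective partial map from the horizontal edges at one endpoint to those at the other, undefined on at most one edge. A composition of at most $t$ such maps is undefined on at most $t$ edges.
\end{proof}

\subsection{Hyperbolic examples}\label{subsec:examples}

We obtain our examples by removing a random set of squares from a product of graphs.

\begin{prop}\label{prop:examples}
For every $q\geq 4$, there is a $q$--perforated complex $X$ such that $\pi_1(X)$ is hyperbolic, $X$ is special, and the crossing graph of its hyperplanes is bipartite.
\end{prop}
\begin{proof}
Let $L$ be a large integer. By a theorem of Erd\H{o}s and Sachs \cite{ES}, for every $g\geq 3$ there is a connected $q$--regular simplicial graph of girth at least $g$ with at most $4q^g$ vertices. Let $\G$ be such a graph for $g=6L+1$.

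Mark the squares of $\G\times\G$ independently, each with probability $1/(8q)$. Call a square a \emph{hole} if it is marked and shares no edge with another marked square. Each square shares an edge with $4(q-1)$ others, so it is a hole with probability at least $1/(16q)$. Let $X$ be obtained from $\G\times\G$ by removing the interiors of the holes. No two holes share an edge, so $X$ is $q$--perforated.

Consider reduced paths $\alpha=e_1\cdots e_{3L}$ and $\beta=f_1\cdots f_{3L}$ in $\G$. They are geodesics, because of the girth. For $i\neq i'$, no edge of $\G$ meets both $e_{3i}$ and $e_{3i'}$, and the same holds for the $f_{3j}$. Hence the $L^2$ events ``$e_{3i}\times f_{3j}$ is a hole'' depend on pairwise disjoint sets of marks and are independent. The probability that $\alpha\times\beta$ contains no hole is thus at most $\exp(-L^2/(16q))$. There are at most $16q^{18L+2}$ pairs $(\alpha,\beta)$. For $L$ large, we can therefore choose the marks so that every such product $\alpha\times\beta$ contains a hole.

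If $\pi_1(X)$ were not hyperbolic, $\wt X$ would contain an isometrically embedded Euclidean plane \cite[Theorem~III.H.1.5]{BH}. As $\wt X$ is $2$--dimensional, this plane would be a subcomplex, tiled as the standard grid. A $3L\times 3L$ subgrid would then project onto a product $\alpha\times\beta$ contained in $X$, which is impossible.

Finally, each hyperplane of $X$ projects to the midpoint of an edge in one of the two factors. Since $\G$ is simplicial, hyperplanes are embedded, are $2$--sided and do not self-osculate. Two hyperplanes can only cross if they lie over edges $e,f$ of different factors, so the crossing graph is bipartite. If they do cross, then the square $e\times f$ lies in $X$, and any two edges over $e$ and $f$ with a common vertex are sides of this square. So there are no inter-osculations, and $X$ is special.
\end{proof}

\section{Commensurated subsets for perforated complexes}

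In this section, we prove the statement underlying all the results of the Introduction.

\begin{thm}\label{thm:main}
Let $X$ be a $q$--perforated complex with $q\geq 10^6k^3$, and let $G\leq\pi_1(X)$ have finite index. Suppose that $G$ acts on a set $S$ with a freely commensurated subset $A$. Then some subgroup $F_2\leq G$ fixes $k$ distinct elements of $S$.
\end{thm}

In Subsection~\ref{subsec:minimal}, we choose an equivariant map $\wt X^{(0)}\to\mc{A}$ of least energy. In Subsection~\ref{subsec:growth}, we bound from below how fast it moves along vertical walks. In Subsection~\ref{subsec:persistence}, we obtain an incompatible upper bound under the assumption that the theorem fails.

Throughout, $V$ is the vertex set of $\wt X$ and $\nu:=|V/G|$. We also set
\[ r:=40k,\qquad m:=10r^2,\qquad\text{so that}\quad q\geq 10r^3. \]
The \emph{average} of a $G$--invariant function on vertices, or on oriented horizontal or vertical edges, is its mean over the finitely many orbits. The average of a $G$--invariant function $\varphi$ on vertical walks of length $t$ is $\nu^{-1}\sum p(\s)\varphi(\s)$, summing over orbits. In other words, $x_0$ is uniform modulo $G$ and is followed by $t$ steps of the lazy random walk. This process is stationary and reversible.

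\subsection{A map of least energy}\label{subsec:minimal}

Let $u$ be an equivariant map from $V$ to the real functions on $S$, such that all differences $u(x)-u(y)$ are finitely supported. We write $\|\cdot\|$ for the $\ell^1$--norm. The \emph{energies} $E_h(u)$ and $E_v(u)$ are the averages of $\|u(x)-u(y)\|$ over horizontal and vertical edges $[x,y]$, respectively. We identify elements of $\mc{A}$ with their indicator functions, so that $d(B,B')=\|B-B'\|$.

Equivariant maps $V\to\mc{A}$ exist, since $G$ acts freely on $V$, and their energies are integer multiples of $1/(q\nu)$. So we can choose an equivariant map $f\colon V\to\mc{A}$ that minimises $E_h(f)+E_v(f)$. Swapping the two directions if necessary, we assume that
\[ E_h(f)\leq E_v(f)=:E. \]

\begin{lem}\label{lem:energy}
We have $E\geq 1/2$.
\end{lem}
\begin{proof}
As $G$ acts freely on $\mc{A}$, each fibre of $f$ meets each orbit in $V$ at most once. Consider the $G$--invariant forest with vertex set $V$ formed by the vertical edges $[x,y]$ with $f(x)=f(y)$. Each of its components lies in a fibre of $f$, so it embeds in $\wt X/G$. It follows that the quotient of this forest is again a forest, with $\nu$ vertices and hence fewer than $\nu$ edges. There are $q\nu/2$ orbits of vertical edges in total, so $E\geq 1-2/q\geq 1/2$.
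\end{proof}

Minimality of $f$ also lets us compare it to real-valued maps. Let $\psi\colon[0,1]\to[\tfrac1{10},\tfrac9{10}]$ be the nearest-point projection, which we apply to functions pointwise.

\begin{lem}\label{lem:rounding}
Let $u\colon V\to[0,1]^S$ be equivariant, with each $u(x)-A$ finitely supported. Then
\[ E_h(f)+E_v(f)\leq\tfrac54\big(E_h(\psi u)+E_v(\psi u)\big). \]
\end{lem}
\begin{proof}
For $\theta\in[\tfrac1{10},\tfrac9{10}]$, setting $f_\theta(x):=\{s\in S\mid u(x)(s)>\theta\}$ defines an equivariant map $V\to\mc{A}$. For all $x,y\in V$, we have
\[ \int_{1/10}^{9/10}d(f_\theta(x),f_\theta(y))\,d\theta=\|\psi u(x)-\psi u(y)\|. \]
Now integrate the inequality $E_h(f)+E_v(f)\leq E_h(f_\theta)+E_v(f_\theta)$.
\end{proof}

\subsection{Growth along vertical walks}\label{subsec:growth}

Let $N_t$ be the average of $d(f(x_0),f(x_t))$ over vertical walks of length $t$, and set
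\[ N:=\max_{t\leq 2m}N_t. \]
We will show that $N$ is much larger than $E$, as otherwise we could reduce the energy by smoothing $f$ in the vertical direction. For $j\geq 0$, define
\[ u_j(x):=\sum_{\s}p(\s)f(x_j), \]
where $\s=(x_0,\dots,x_j)$ ranges over the vertical walks with $x_0=x$. These maps satisfy the hypotheses of Lemma~\ref{lem:rounding}. The first point is that smoothing has little effect on the horizontal energy.

\begin{lem}\label{lem:horizontal}
For all $j\leq m$, we have $E_h(u_j)\leq E_h(f)+2N/r$.
\end{lem}
\begin{proof}
Let $[x,x']$ be a horizontal edge. Sliding is a weight-preserving bijection between the length--$j$ walks from $x$ that slide along this edge and those from $x'$. The remaining walks from $x$ and from $x'$, which we call \emph{stuck}, thus have the same total weight $\lambda=\lambda(x,x')$. We can write
\begin{align*}
u_j(x)-u_j(x')={}&\sum_{\s\text{ slides}}p(\s)\big(f(x_j)-f(x_j')\big)+\lambda\big(f(x)-f(x')\big)\\
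&+\sum_{\s\text{ stuck}}p(\s)\big(f(x_j)-f(x)\big)-\sum_{\s'\text{ stuck}}p(\s')\big(f(x_j')-f(x')\big).
\end{align*}
Take norms term by term and average over $[x,x']$. Reversing walks shows that the first sum contributes the average of $(1-\lambda)\,d(f(x),f(x'))$. So the first line contributes $E_h(f)$ in total.

By Lemma~\ref{lem:sliding}, each walk is stuck for at most $j$ of the $q$ horizontal edges at its initial vertex. Hence each sum in the second line contributes at most $(j/q)N_j\leq N/r$.
\end{proof}

On the other hand, a suitable amount of smoothing makes the vertical energy small.

\begin{lem}\label{lem:vertical}
There exists $j<m$ with $E_v(\psi u_j)\leq 2N/r$.
\end{lem}
\begin{proof}
Fix $x\in V$ and $s\in S$, and let $(x_0,\dots,x_m)$ be the lazy vertical random walk from $x$. The sequence $M_i:=u_{m-i}(x_i)(s)$ is a martingale with values in $[0,1]$. It starts at $a:=u_m(x)(s)$ and ends in $\{0,1\}$. Since its increments are orthogonal,
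\[ \mathbb{E}\sum_{i<m}(M_{i+1}-M_i)^2=a(1-a). \]
We claim that
\begin{equation}\label{eq:martingale}
\mathbb{E}\sum_{i<m}|\psi(M_{i+1})-\psi(M_i)|\leq 2a(1-a)\sqrt{10m}.
\end{equation}
Replacing $M_i$ with $1-M_i$ if necessary, we can assume that $a\leq 1/2$. The sum in \eqref{eq:martingale} vanishes unless $\max_iM_i>1/10$, an event of probability at most $10a$ by Doob's maximal inequality. As $\psi$ is $1$--Lipschitz, the Cauchy--Schwarz inequality bounds the left-hand side by
\[ \sqrt{10a}\cdot\sqrt{ma(1-a)}\leq a\sqrt{10m}\leq 2a(1-a)\sqrt{10m}, \]
which proves the claim.

Now sum \eqref{eq:martingale} over $s\in S$ and average over $x$. The sum over $s$ of $2a(1-a)$ is the expected distance between the $f$--images of the endpoints of two independent length--$m$ walks from $x$. By reversibility, its average is $N_{2m}$. Let $\Delta_j$ denote the average of $\|\psi u_j(x_1)-\psi u_{j+1}(x_0)\|$ over walks of length $1$. By stationarity, we obtain
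\[ \Delta_0+\dots+\Delta_{m-1}\leq\sqrt{10m}\,N_{2m}. \]
Thus, some $j<m$ has $\Delta_j\leq\sqrt{10/m}\,N=N/r$.

Finally, for every vertical edge $[x,y]$, we have
\[ \|\psi u_j(y)-\psi u_j(x)\|\leq\|\psi u_j(y)-\psi u_{j+1}(x)\|+\|\psi u_j(x)-\psi u_{j+1}(x)\|. \]
The lazy walk moves with probability $1/2$ and stays put with probability $1/2$, so the right-hand side has average $2\Delta_j$.
\end{proof}

\begin{prop}\label{prop:growth}
We have $N\geq 6kE$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:rounding} to the map $u_j$ provided by Lemma~\ref{lem:vertical}. Since $E_h(\psi u_j)\leq E_h(u_j)$, Lemmas~\ref{lem:horizontal} and~\ref{lem:vertical} give
\[ E_h(f)+E\leq\tfrac54E_h(f)+5N/r. \]
As $E_h(f)\leq E$, it follows that $N\geq\frac{3}{20}rE=6kE$.
\end{proof}

\subsection{Carrying tuples along horizontal edges}\label{subsec:persistence}

Fix $t\leq 2m$ with $N_t=N$. In this subsection, all walks have length $t$. For a vertical walk $\s=(x_0,\dots,x_t)$, set
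\[ D(\s):=f(x_0)\sd f(x_t)\subseteq S,\qquad n(\s):=|D(\s)|. \]
If $\s$ slides to $\s'$, then
\begin{equation}\label{eq:delta}
\delta(\s,\s'):=|D(\s)\sd D(\s')|\leq d(f(x_0),f(x_0'))+d(f(x_t),f(x_t')).
\end{equation}

Define a graph $\mc{F}$ as follows. Its vertices are the pairs $(\s,\tau)$, where $\s$ is a vertical walk and $\tau$ is a $k$--element subset of $D(\s)$. Two vertices $(\s,\tau)$ and $(\s',\tau')$ are adjacent if $\tau=\tau'$ and $\s$ slides to $\s'$.

The assignment $(\s,\tau)\mapsto x_0$ is an equivariant, locally injective map from $\mc{F}$ to the horizontal forest of $\wt X$. Hence $\mc{F}$ is a locally finite forest, on which $G$ acts freely and without inversions. There are finitely many orbits of vertices. We give them the weights
\[ w(\s,\tau):=p(\s)\,n(\s)\Big/\binom{n(\s)}{k}. \]
The vertices over a walk $\s$ have total weight at most $p(\s)n(\s)$, so the sum of $w$ over all orbits of vertices is at most $\nu N$.

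\begin{lem}\label{lem:overlap}
If $\s$ slides to $\s'$, then
\[ \sum_{\tau}\min\{w(\s,\tau),w(\s',\tau)\}\geq p(\s)\big(n(\s)-k-k\delta(\s,\s')\big), \]
where $\tau$ ranges over the $k$--element subsets of $D(\s)\cap D(\s')$.
\end{lem}
\begin{proof}
Set $n:=\max\{n(\s),n(\s')\}$, $c:=|D(\s)\cap D(\s')|$ and $\delta:=\delta(\s,\s')$, so that $n-c\leq\delta$. If $n<k$, the right-hand side is negative and there is nothing to prove.

Suppose that $n\geq k$. The function $l\mapsto l/\binom{l}{k}=k/\binom{l-1}{k-1}$ is non-increasing for $l\geq k$, so the left-hand side is at least $p(\s)\,n\binom{c}{k}/\binom{n}{k}$. The ratio $\binom{c}{k}/\binom{n}{k}$ is the probability that a random $k$--element subset of an $n$--element set avoids $n-c$ given elements. It is therefore at least $1-k\delta/n$. Since $n\geq n(\s)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
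Suppose that no subgroup $F_2\leq G$ fixes $k$ distinct elements of $S$. The stabiliser of a component of $\mc{F}$ preserves a $k$--element set $\tau$, so it has a finite-index subgroup fixing $\tau$ pointwise. Hence it does not contain $F_2$, and Lemma~\ref{lem:forest} applies. Along with Lemma~\ref{lem:overlap}, it yields
\[ \sum_{(\s,\s')}p(\s)\big(n(\s)-k-k\delta(\s,\s')\big)\leq 2\nu N, \]
where the sum runs over the orbits of \emph{ordered} pairs of walks such that $\s$ slides to $\s'$.

By Lemma~\ref{lem:sliding}, each walk slides to at least $q-t$ and at most $q$ others. Thus
\[ \sum p(\s)n(\s)\geq(q-t)\nu N,\qquad\sum p(\s)\leq q\nu. \]
The walks that slide along a given oriented horizontal edge have total weight at most $1$. So the first term on the right of \eqref{eq:delta} has weighted sum at most $q\nu E_h(f)$, and reversing walks gives the same bound for the second. It follows that $\sum p(\s)\delta(\s,\s')\leq 2q\nu E$.

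Combining these estimates with Lemma~\ref{lem:energy}, we get
\[ \Big(1-\frac{t+2}{q}\Big)N\leq k+2kE\leq 4kE. \]
Since $t+2\leq 21r^2$, $q\geq 10r^3$ and $r\geq 40$, we have $(t+2)/q<1/10$. Therefore $N<5kE$, contradicting Proposition~\ref{prop:growth}.
\end{proof}

\section{Cube complexes and Coxeter groups}

We now deduce the results stated in the Introduction.

\subsection{Actions on cube complexes}

\begin{proof}[Proof of Theorem~\ref{thmintro:cubical}]
We have $q\geq 10^6(2k)^3$. Apply Theorem~\ref{thm:main}, with $2k$ in place of $k$, to the set of halfspaces of $Y$ as in Example~\ref{ex:commensurated}(1). We obtain a subgroup $F_2\leq G$ preserving each of $2k$ distinct halfspaces. These are bounded by at least $k$ distinct hyperplanes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corintro:actions}]
In both parts, $G$ acts freely on a finite-dimensional, hence complete, $\CAT$ cube complex. So nontrivial elements have unbounded orbits \cite[Corollary~II.2.8]{BH}. By Theorem~\ref{thmintro:cubical}, some $g\neq 1$ preserves each of $k$ distinct hyperplanes.

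For part~(1), it suffices to show that these hyperplanes pairwise cross. Suppose that two of them, $J$ and $K$, are disjoint, and pick vertices $y$ and $z$ in their respective carriers. Among the hyperplanes separating $y$ from $g^ny$, all but at most $2d(y,z)$ also separate $z$ from $g^nz$. Each of the latter, unless it equals $J$ or $K$, crosses both $J$ and $K$. Since the orbit of $y$ is unbounded, more than $\dim Y$ hyperplanes cross both $J$ and $K$. Two of them must be disjoint, violating the hypothesis.

For part~(2), hyperplanes of $T_1\times\dots\times T_r$ correspond to edges of the factors. The element $g$ preserves at most one edge of each $T_i$, so $r\geq k$.
\end{proof}

\subsection{Embeddings in Coxeter groups}

\begin{proof}[Proof of Theorem~\ref{thmintro:Coxeter}]
Let $X$ be the complex provided by Proposition~\ref{prop:examples} for $q=10^7k^3$, and set $H:=\pi_1(X)$.

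Since $X$ is special, $H$ embeds in the right-angled Artin group on the crossing graph $\Lambda$ of its hyperplanes \cite[Section~4]{HW08}. By \cite{DJ}, this Artin group is commensurable to the RACG on the graph obtained from $\Lambda$ by replacing each vertex with two non-adjacent copies. That graph is bipartite, because $\Lambda$ is. This proves part~(1).

For part~(2), let a finite-index subgroup $G\leq H$ be embedded in $W$. Apply Theorem~\ref{thm:main}, with $2k$ in place of $k$, to the set of roots of $W$ as in Example~\ref{ex:commensurated}(2). We obtain a subgroup $F\cong F_2$ of $G$ that fixes $2k$ distinct roots. An element fixing a root commutes with the corresponding reflection, so $F$ centralises a subgroup $R\leq W$ generated by $k$ distinct reflections.

Suppose that $R$ is infinite. Coxeter groups are virtually torsion-free, so $R$ contains an element $\rho$ of infinite order. The intersection $\langle\rho\rangle\cap F$ is central in $F$ and hence trivial. Thus $\langle\rho,F\rangle\cong\Z\times F_2$, contrary to our assumption. In conclusion, $R$ is finite.

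Finally, let $W$ be right-angled. The finite group $R$ is conjugate into the subgroup $(\Z/2\Z)^c$ generated by a clique of the defining graph, say with $c$ vertices. Considering the abelianisation of $W$, we see that the only reflections in this subgroup are its $c$ standard generators. Hence $c\geq k$.
\end{proof}

\end{document}
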